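# Volume growth and the $L^p$-spectra of Schrödinger operators on metric graphs: a sharp formula and a converse to spectral independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a metric graph of bounded geometry we determine how far the $L^p$-spectrum of a Schrödinger operator with a bounded real potential can extend from the real axis. The supremum of its parabolic width over all such potentials is exactly $\mu|1/p-1/2|$, where $\mu$ is the uniform exponential rate of volume growth. Hence uniformly subexponential growth is necessary and sufficient for all the operators $(-\Delta)^m+V$ to have $p$-independent spectrum. We also prove necessity on complete manifolds with Ricci curvature bounded below.

## 1. Introduction

### Setting

Let $\mathcal G$ be a connected, locally finite metric graph without loops, with path metric $d$. An edge $e$ has length $|e|$ and conductivity $c(e)>0$, and carries the measure $d\nu=c(e)\,dx$. Put $c(v)=\sum_{e\ni v}c(e)$. We always assume

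**(A)** $\ 0<\ell\le |e|\le L<\infty$ for all edges.

For the spectral results we also assume

**(B)** $\ c(e)\ge\kappa\, c(v)$ whenever $v\in e$, for some $\kappa>0$.

Condition (B) holds if the degrees are bounded and the conductivities are bounded above and below. It also allows exponentially growing or decaying conductivities.

Let $\mathcal D$ consist of the continuous functions that are $W^{2,1}$ on each edge and satisfy the Kirchhoff condition $\sum_{e\ni v}c(e)\partial_eu(v)=0$. Here $\partial_e$ is the derivative into $e$. Let $X$ be one of $L^p=L^p(\nu)$ with $1\le p\le\infty$, $C_0(\mathcal G)$, or $BUC(\mathcal G)$. Define
$$A_Xu=-u''\quad\text{on }\{u\in\mathcal D\cap X:u''\in X\},\qquad H_X=A_X^m+V,\quad m\in\mathbb N .$$
Potentials $V$ are always real and bounded, and belong to $BUC$ when $X$ is $C_0$ or $BUC$. We write $A_p,H_p$ when $X=L^p$, and $\sigma_p(H)$ for the whole spectrum of $H_p$.

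The uniform growth rate is
$$\mu=\limsup_{r\to\infty}\frac1r\log\sup_{x}\frac{\nu(B(x,r))}{\nu(B(x,1))}.$$
For $b\ge0$ let $\Pi_b=\{\zeta^2:|\operatorname{Im}\zeta|\le b\}$, a convex parabolic region. For $m=1$ and $\lambda_0=\min\sigma_2(A+V)$, define the width
$$\beta_p(V)=\inf\{b\ge 0:\ \sigma_p(A+V)\subset\lambda_0+\Pi_b\}.$$

### Previous results

Becker, Gregorio and Mugnolo [BGM] construct the heat and polyharmonic semigroups under (A) with bounded degrees. Their Theorems 3 and 4 and Corollary 4.2 assert analyticity and spectral independence for $A+V$ and $A^m$. For these they assume conductivities bounded above and below, and subexponential growth of the balls about one fixed vertex. That growth hypothesis has to be made uniform in the centre: see Example 7.1.

Following Hempel and Voigt [HV], Sturm [St] proved $p$-independence on manifolds with Ricci curvature bounded below and $\mu=0$. Kunstmann and Vogt [KV] gave an abstract version. Discrete graphs were treated by Bauer, Hua and Keller [BHK], and magnetic Schrödinger operators and simplicial complexes by Bartmann and Keller [BK].

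For $\mu>0$, Taylor [Ta] showed that the $L^p$-spectrum of the Laplacian on a manifold of bounded geometry lies in $\lambda_0+\Pi_{\mu|1/p-1/2|}$. Charalambous and Lu [CL] extended this to lower Ricci bounds.

All these results bound the spectrum from above. Dependence on $p$ is known under additional structure, such as negative curvature or a positive Cheeger constant [DST, St, BHK]. I know of no earlier result deriving it from $\mu>0$ alone.

### New results

**Theorem A (sharp width).** Assume (A) and (B). Then
$$\sup_V\beta_p(V)=\mu\left|\frac1p-\frac12\right|\qquad(1\le p\le\infty).$$
More precisely:

1. $\beta_p(V)\le\mu|1/p-1/2|$ for all $V$ and $p$.
2. If $\mu>0$ and $0<\varepsilon<1$, there is a single $V$ such that, for every $p\ne2$, we have $\beta_p(V)\ge(1-\varepsilon)\mu|1/p-1/2|$ and $\sigma_p(A+V)\not\subset\mathbb R$.
3. If $\mu>0$, $\inf_e c(e)>0$ and $p\neq2$, then every bounded subset of $\mathbb C$ lies in $\sigma_p(A+V)$ for some $V$.

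**Theorem B (characterisation).** Under (A) and (B) the following are equivalent.

- (a) $\mu=0$.
- (b) $\sigma(H_X)=\sigma(H_2)$ for all $m$, $V$ and $X$.
- (c) There is $p\ne2$ such that $\sigma_p(A+V)\subset\mathbb R$ for all $V$.

**Theorem C (well-posedness).** Assume only (A). For all $m$, $V$ and $X\neq L^\infty$, the operator $-H_X$ generates a holomorphic $C_0$-semigroup of angle $\pi/2$.

**Theorem D (a converse to Sturm's theorem).** On every complete connected Riemannian manifold with Ricci curvature bounded below and $\mu>0$, there is a bounded real $V$ such that $\sigma_p(-\Delta+V)\not\subset\mathbb R$ for all $p\neq2$.

The main contributions are the lower bounds: A(2), A(3), the implication (c)⇒(a), and Theorem D. The upper bounds and Theorem C strengthen [BGM] by adapting known methods. The potentials in (c) cannot be omitted: Example 7.2 has $\mu>0$, yet $\sigma_p(A)$ is independent of $p$.

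The lower bounds use complex powers $g^{1/2-it}h^{1/2+it}$ of two positive solutions. This device appears in the work of Devyver, Fraas and Pinchover on Hardy weights [DFP]. We take $g$ and $h$ at different energies, which produces a non-real spectral parameter while the potential stays real. We choose $h$, as in a Doob transform, so that $gh$ spreads over a large ball.

## 2. Resolvents and well-posedness

By (A), on every edge
$$\sup_e(|u|+|u'|)\le C\int_e(|u|+|u''|)\,dx. \tag{2.1}$$
The next lemma is a resolvent form of Roth's path expansion, used in [BGM].

**Lemma 2.1.** If $\operatorname{Re}k\ge(\log6)/\ell$, then $A_X+k^2$ is invertible and
$$\|(A_X+k^2)^{-1}\|\le \frac{C}{|k|\operatorname{Re}k}.$$
These inverses agree on intersections of the spaces $X$.

*Proof.* Index by oriented edges, with $\bar e$ the reverse of $e$. The general solution of $-u''+k^2u=f$ on $e$ is
$$u(x)=\frac1{2k}\int_0^{|e|}\mathrm e^{-k|x-y|}f(y)\,dy+a_e\mathrm e^{-kx}+a_{\bar e}\mathrm e^{-k(|e|-x)}.$$
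Put $\xi_e=\frac1{2k}\int_0^{|e|}\mathrm e^{-ky}f(y)\,dy$ and $b_e=\mathrm e^{-k|e|}a_{\bar e}+\xi_e$. Then $u(0)=a_e+b_e$ and $u'(0)=k(b_e-a_e)$.

So $u\in\mathcal D$ if and only if $a=(2P-I)b$, where $P$ takes the $c$-weighted average over the edges with the same initial vertex. On $\ell^p(c)$ we have $\|2P-I\|\le3$, and $|\mathrm e^{-k|e|}|\le1/6$. A Neumann series, independent of $p$, gives a unique solution $a\in\ell^p(c)$. It satisfies
$$\|a\|_p\le6\|\xi\|_p\le C|k|^{-1}(\operatorname{Re}k)^{-1+1/p}\|f\|_p .$$
Young's inequality and $\|\mathrm e^{-kx}\|_{L^p(0,\infty)}\le(\operatorname{Re}k)^{-1/p}$ give the norm bound. Every solution $u\in D(A_p)$ has $a\in\ell^p(c)$ by (2.1), which gives uniqueness.

If $f\in BUC$, then $u$ is bounded and Lipschitz, and $u''=k^2u-f\in BUC$. If $f\in C_0$, then $\xi$, $a$ and $u$ vanish at infinity. ∎

**Proof of Theorem C.** Fix $\varepsilon>0$ and let $|\arg z|\ge\varepsilon$. Factor $A_X^m-z=\prod_{j=1}^m(A_X+k_j^2)$, where $|k_j|=|z|^{1/2m}$ and $\operatorname{Re}k_j\ge|k_j|\sin(\varepsilon/2m)$. Lemma 2.1 gives $\|(A_X^m-z)^{-1}\|\le C_\varepsilon/|z|$ for large $|z|$. A Neumann series gives the same for $H_X$.

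Functions in $D(A_X)$ that are constant near the vertices are dense in $X\ne L^\infty$. For $BUC$, collapse the $\delta$-neighbourhoods of the vertices and mollify at scale $\delta/2$. Since $A_X$ has nonempty resolvent set, $D(A_X^m)$ is dense too. As $\varepsilon$ is arbitrary, the generation theorem for sectorial operators proves the claim. ∎

In particular, the resolvents of the $H_X$ are consistent at all sufficiently negative $z_0$. By (2.1), edgewise integration by parts has absolutely summable boundary terms, so $\int (Au)v\,d\nu=\int u(Av)\,d\nu$ for $u\in D(A_p)$ and $v\in D(A_{p'})$. Hence $H_2$ is self-adjoint, and for $p<\infty$ the resolvent of $H_{p'}$ is the transpose of that of $H_p$. Thus $\sigma_p=\sigma_{p'}$, and **it suffices to treat $p\le2$**. All these spectra are invariant under conjugation.

The operator $A_2$ belongs to the Dirichlet form $\int|u'|^2d\nu$ on the space $H^1$ of continuous, edgewise absolutely continuous functions with $u,u'\in L^2$. Compactly supported functions form a form core, and $\mathrm e^{-t(A+V)}$ preserves positivity. We write $Q_V$ for the form of $A+V$.

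Let $R(z)=(H_2-z)^{-1}$, written $R_V(z)$ when $V$ varies. Let $\|R(z)\|_p\in[0,\infty]$ be its $L^p$ operator norm on $L^2\cap L^p$.

**Lemma 2.2.** Let $1\le p\le2$ and $z\notin\sigma_2(H)$.

1. If $\|R(z)\|_p<\infty$, then $z\notin\sigma_p(H)$, and $(H_p-z)^{-1}=R(z)$ on $L^2\cap L^p$.
2. Suppose $z$ lies in a connected open set that avoids $\sigma_2(H)\cup\sigma_p(H)$ and contains a half-line $(-\infty,a)$. Then $\|R(z)\|_p<\infty$.
3. If $m=1$, $\inf c(e)>0$ and $z\notin\sigma_p(H)$, then $\|R(z)\|_p<\infty$.

*Proof.* (1) Let $S$ be the extension of $R(z)$ to $L^p$, and let $S_0=(H_p-z_0)^{-1}$. By density, $S-S_0=(z-z_0)SS_0=(z-z_0)S_0S$. These identities say that $S$ inverts $H_p-z$.

(2) The two resolvents agree on $L^2\cap L^p$ for very negative $z$, hence throughout the set by analytic continuation.

(3) Here (2.1) gives $D(A_p)\subset L^2$. So for $f\in L^2\cap L^p$, the function $(H_p-z)^{-1}f$ lies in $D(A_2)$ and equals $R(z)f$. ∎

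## 3. Upper bounds

From now on assume (A) and (B). Degrees, and ratios of conductivities of adjacent edges, are at most $1/\kappa$. Hence for $x\in e$,
$$c(e')\le C\mathrm e^{Cd(e,e')}c(e),\qquad \nu(B(x,1))\ge c(e)/C,\qquad \nu(B(x,r))\le C\mathrm e^{Cr}c(e), \tag{3.1}$$
with $C=C(\ell,L,\kappa)$. In particular $\mu\le C$.

**Lemma 3.1.** Let $\gamma>\mu/2$ and $z\notin\sigma_2(H)$. Suppose that for every edge $e$ and every $f\in L^2$ supported in $e$,
$$\|\mathrm e^{\gamma d(\cdot,e)}R(z)f\|_2\le\Lambda\|f\|_2. \tag{3.2}$$
Then $\|R(z)\|_1\le C(1+|z|)(1+\Lambda)$, with $C$ independent of $z$ and $\Lambda$.

*Proof.* The definition of $\mu$ gives $\int \mathrm e^{-2\gamma d(\cdot,e)}d\nu\le Cc(e)$. By Cauchy–Schwarz,
$$\|R(z)(1_eu)\|_1\le C\Lambda\, c(e)\sup_e|u|.$$
Take $u=R(z_0)f$ with $f\in L^1\cap L^2$. The operator $A_1(H_1-z_0)^{-1}$ is bounded, so (2.1) gives $\sum_ec(e)\sup_e|u|\le C\|f\|_1$. Sum over $e$ and use $R(z)f=u+(z-z_0)R(z)u$. ∎

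**Proof of (a)⇒(b) in Theorem B.** We use the Combes–Thomas method. Fix $z\notin\sigma_2(H)$, an edge $e$ and $N>0$. Let $\varphi$ equal $\min(d(v,e),N)$ within distance $\ell/3$ of each vertex $v$, and interpolate along the edges with a fixed smooth profile. The derivatives of $\varphi$ of orders $1,\dots,2m$, and the difference $\varphi-\min(d(\cdot,e),N)$, are bounded uniformly in $e$ and $N$.

Since $\varphi$ is constant near the vertices, multiplication by $\mathrm e^{\pm\gamma\varphi}$ preserves $D(H_2)$. For $0<\gamma\le1$ we have $\mathrm e^{\gamma\varphi}H\mathrm e^{-\gamma\varphi}=H+B_\gamma$, where $B_\gamma$ has order less than $2m$ and coefficients $O(\gamma)$. Edgewise interpolation gives $\|u^{(j)}\|_2\le C(\|u\|_2+\|A^mu\|_2)$ for $j\le 2m$.

Thus $\|B_\gamma R(z)\|_2\le1/2$ for some $\gamma>0$ independent of $e$ and $N$, and so $\|\mathrm e^{\gamma\varphi}R(z)\mathrm e^{-\gamma\varphi}\|_2\le2\|R(z)\|_2$. Letting $N\to\infty$ gives (3.2). Since $\mu=0$, Lemma 3.1, Riesz–Thorin and Lemma 2.2(1) give $\sigma_p(H)\subset\sigma_2(H)$ for all $p$, with consistent resolvents.

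The resolvent of $H_\infty$ preserves $X=C_0$ or $BUC$ for very negative $z$. By analytic continuation it does so on the connected set $\mathbb C\setminus\sigma_2(H)$. As in Lemma 2.2(1), its restriction is the resolvent of $H_X$. So $\sigma(H_X)\subset\sigma_2(H)$ for every $X$.

Conversely, let $z\notin\sigma(H_X)$ be real. Duality and Riesz–Thorin give
$$\|R(z+i\varepsilon)\|_2\le\|(H_X-z-i\varepsilon)^{-1}\|.$$
For $C_0$ and $BUC$ we use here that these spaces are norming for $L^1$. The right side stays bounded as $\varepsilon\downarrow0$, so $z\notin\sigma_2(H)$. ∎

**Lemma 3.2.** Let $m=1$, $A+V\ge0$ and $0\le\gamma<\operatorname{Re}k$. Then (3.2) holds at $z=-k^2$ with $\Lambda=(\operatorname{Re}k-\gamma)^{-2}$.

*Proof.* Let $\varphi=\gamma\min(d(\cdot,e),N)$ and $v=\mathrm e^\varphi R(-k^2)f$, normalised so that $\|v\|_2=1$. Testing the equation with $\mathrm e^\varphi v$ gives
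$$\langle f,v\rangle=Q_V(v)-\|\varphi'v\|_2^2+2i\tau+k^2,\qquad \tau=\operatorname{Im}\int\varphi'v'\bar v\,d\nu .$$
For every real $s$,
$$0\le Q_V(\mathrm e^{is\varphi}v)=Q_V(v)+2s\tau+s^2\|\varphi'v\|_2^2,$$
so $\tau^2\le Q_V(v)\|\varphi'v\|_2^2$. Therefore $\langle f,v\rangle-k^2$ lies on the segment joining the two points $(Q_V(v)^{1/2}\pm i\|\varphi'v\|_2)^2$ of $\Pi_\gamma$. By convexity it equals $\zeta^2$ with $|\operatorname{Im}\zeta|\le\gamma$. Hence
$$\|f\|_2\ge|\zeta+ik||\zeta-ik|\ge(\operatorname{Re}k-\gamma)^2 .$$
Let $N\to\infty$. ∎

**Proof of Theorem A(1).** The case $\mu=0$ is covered above. Let $\mu>0$ and normalise $\lambda_0=0$. The family $(1+k)^{-2}R(-k^2)$ is analytic and bounded on $L^2$ in the strip $\varepsilon\le\operatorname{Re}k\le\varepsilon+\mu/2$. By Lemmas 3.1 and 3.2, with $\gamma=(\mu+\varepsilon)/2$, it is uniformly bounded on $L^1$ along the right boundary line.

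Stein's interpolation theorem gives $\|R(-k^2)\|_p<\infty$ when $\operatorname{Re}k=\varepsilon+\mu(1/p-1/2)$. Now apply Lemma 2.2(1), using that $\varepsilon>0$ is arbitrary and $\mathbb C\setminus\Pi_b=\{-k^2:\operatorname{Re}k>b\}$. ∎

## 4. Positive solutions

In Sections 4 and 5, $C$ depends only on $\ell,L,\kappa$, while $C_k$ may also depend on $k$. Put $K=2/\kappa$ and $\omega(s)=\min(K,\coth s)$. Then $\omega\ge1$ and $\int_0^\infty(\omega^2-1)\,ds<\infty$. Let $\delta(x)$ be the distance from $x$ to the vertex set.

**Lemma 4.1.** Let $k\ge1/\ell$, and let $u\in\mathcal D$ satisfy $u\ge0$, $u\not\equiv0$ and $u''\le k^2u$. Then $u>0$, and
$$|u'(x)|\le k\,\omega(k\delta(x))\,u(x),\qquad u(y)\ge C^{-1}\mathrm e^{-(k+C)d(x,y)}u(x). \tag{4.1}$$

*Proof.* Replacing $u$ by $u+\varepsilon$, it suffices to prove (4.1) for $u>0$. On an edge, $u'\sinh kx-ku\cosh kx$ is nonincreasing and is negative at $0$. Together with the reversed orientation, this gives
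$$-k\coth\big(k(|e|-x)\big)\le u'/u\le k\coth(kx).$$
In particular $\partial_eu(v)\ge-2ku(v)$ for all $e\ni v$. The Kirchhoff condition and (B) then give $\partial_eu(v)\le Kku(v)$.

Since $(u'/u)'\le k^2-(u'/u)^2$, the bound $u'/u\le Kk$ persists along the edge. Using both orientations proves the first inequality.

It follows that $\int_I|u'/u|\,dx\le k|I|+C$ for every subinterval $I$ of an edge. A geodesic from $x$ to $y$ consists of at most $d(x,y)/\ell+2$ such intervals. This proves the second inequality. ∎

For $0<\lambda\le k^2$ put $u_e^\lambda=(A+\lambda)^{-1}1_e$. Lemma 4.1 applies to this function. For a standard bump function $\chi\ge0$ inside $e$ we have $\int\chi\,dx=\int u_e^\lambda(\lambda\chi-\chi'')\,dx$. With (4.1) this yields
$$u_e^\lambda\ge1/C_k\quad\text{on }e. \tag{4.2}$$
Given an edge $o$, define
$$G_\lambda(e)=\int_ou_e^\lambda\,d\nu=\int_eu_o^\lambda\,d\nu=\int_0^\infty \mathrm e^{-\lambda t}\langle \mathrm e^{-tA}1_o,1_e\rangle\,dt .$$
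By Hölder's inequality, $\log G_\lambda(e)$ is convex in $\lambda$.

**Lemma 4.2.** Let $\varepsilon>0$. For all sufficiently large $k$, all $0<b\le\mu/2$ and all edges $o,e$,
$$\frac{G_{k^2}(e)}{G_{k^2-4bk}(e)}\ge C_k^{-1}\mathrm e^{-2b(1+\varepsilon)d(o,e)} .$$

*Proof.* Let $d=d(o,e)$ and $k_1=k-\sqrt k$. By (4.1) and (4.2),
$$G_{k^2}(e)\ge C_k^{-1}c(e)\mathrm e^{-(k+C)d}.$$
By Lemma 3.2 with $V=0$ and $\gamma=k_1-1$, and by (3.1),
$$G_{k_1^2}(e)\le \mathrm e^{-(k_1-1)d}\sqrt{\nu(o)\nu(e)}\le Cc(e)\mathrm e^{-(k_1-C)d}.$$
Put $\theta=4bk/(k^2-k_1^2)$, which lies in $(0,1)$ for large $k$. Log-convexity gives
$$\frac{G_{k^2}(e)}{G_{k^2-4bk}(e)}\ge\left(\frac{G_{k^2}(e)}{G_{k_1^2}(e)}\right)^\theta\ge C_k^{-1}\mathrm e^{-\theta(\sqrt k+C)d}.$$
Finally, $\theta(\sqrt k+C)=2b\,\frac{\sqrt k+C}{\sqrt k-1/2}\le2b(1+\varepsilon)$ for large $k$. ∎

## 5. Potentials with large resolvents

In Sections 5 and 6 we take $m=1$ and $\mu>0$. Let $\mathcal V_M=\{V:|V|\le M,\ A+V\ge1\}$.

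**Proposition 5.1.** For all $\varepsilon,T>0$ there is $M$ such that
$$\sup_{V\in\mathcal V_M}\|R_V(T^2+2+2iTb)\|_p=\infty$$
whenever $1\le p<2$ and $0<(1+\varepsilon)b<\mu(1/p-1/2)$.

*Proof.* Fix $k\ge T$ so large that Lemma 4.2 applies and $C_0T^2\le4k$. The constant $C_0=C_0(\ell,L,\kappa)$ is the one in (5.7) below. Put
$$\eta=4bk,\qquad\lambda=k^2-\eta,\qquad t=\frac T{2k},\qquad z=T^2+2+it\eta=T^2+2+2iTb .$$
Fix an edge $o$ and $r>0$. Let $F$ be the finite set of edges with $d(o,e)\le r$, and let $c(F)=\sum_{e\in F}c(e)$.

**Step 1: two positive functions.** Define
$$h=\sum_{e\in F}a_eu_e^\lambda,\qquad a_e=\frac{c(e)}{G_\lambda(e)},\qquad q=\frac{h''}h=\lambda-\frac{\sum_{e\in F} a_e1_e}{h}.$$
By (4.2), $\lambda-C_k\le q\le\lambda$.

For positive $\rho\in\mathcal D$ and compactly supported $\varphi\in H^1$, integration by parts gives the ground state identity
$$\int\Big(|(\rho\varphi)'|^2+\frac{\rho''}{\rho}|\rho\varphi|^2\Big)d\nu=\int\rho^2|\varphi'|^2d\nu. \tag{5.1}$$
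Taking $\rho=h$ shows that $A+q\ge0$. So $g=(A+q+\eta)^{-1}1_o$ is well defined and nonnegative.

Since $(A+k^2)g=1_o+(\lambda-q)g\ge1_o$, we have $g\ge u_o^{k^2}$, and Lemma 4.1 applies to both $g$ and $h$. Put $w=gh$. As $h\in D(A_2)$ and $(A+q)h=0$,
$$\eta\int w\,d\nu=\int_oh\,d\nu=c(F). \tag{5.2}$$
On $e\in F$ we have $h\ge a_e/C_k$ by (4.2), and $g\ge G_{k^2}(e)/(C_kc(e))$ by (4.1). Lemma 4.2 therefore gives
$$w\ge C_k^{-1}\mathrm e^{-2b(1+\varepsilon)r}\quad\text{on every }e\in F. \tag{5.3}$$

**Step 2: a real potential and a complex energy.** Put
$$W=\Big(\frac{g'}g-\frac{h'}h\Big)^2,\qquad U=q+\frac\eta2-\frac W4,\qquad V=U-t^2W1_{\mathcal G\setminus o}+T^2+2 .$$
By (4.1),
$$W\le4k^2\omega(k\delta)^2\le4K^2k^2. \tag{5.4}$$
Hence $|V|\le M$, with $M$ independent of $o$, $r$ and $b$.

For $s\in\mathbb C$, the chain rule shows that $\psi_s=g^sh^{1-s}$ belongs to $\mathcal D$ and satisfies
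$$\frac{\psi_s''}{\psi_s}=s\frac{g''}g+(1-s)\frac{h''}h-s(1-s)W=q+s\eta-\frac{s1_o}g-s(1-s)W. \tag{5.5}$$
Take $s=\frac12-it$ and $\psi=\psi_s$. Then $s(1-s)=\frac14+t^2$ and $|\psi|^2=w$. So $\psi\in D(A_2)$ and
$$(A+V-z)\psi=f:=(s/g+t^2W)1_o\psi .$$
By (4.2) and (5.4), $|f|\le C_k1_o|\psi|$. Hölder's inequality and (5.2) give
$$\|f\|_p\le C_kc(o)^{1/p-1/2}(c(F)/\eta)^{1/2}.$$
By (5.3), $\|\psi\|_p\ge C_k^{-1}c(F)^{1/p}\mathrm e^{-b(1+\varepsilon)r}$. Thus
$$\|R_V(z)\|_p\ge C_k^{-1}\eta^{1/2}\left(\frac{c(F)}{c(o)}\right)^{1/p-1/2}\mathrm e^{-b(1+\varepsilon)r}.$$
For any $\mu'<\mu$ there are pairs $(o,r)$, with $r$ arbitrarily large, such that $c(F)/c(o)\ge \mathrm e^{\mu'r}$. So the right side is unbounded. It remains to show that $A+V\ge1$.

**Step 3: the lower bound on $A+V$.** Let $e\ne o$ and $J=g'h-gh'$. On $e$ we have $J'=\eta w$ and $W=J^2/w^2$. We claim that for $\varphi\in H^1$ and every $x\in e$ with $W(x)>4k^2$,
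$$w(x)|\varphi(x)|^2\le C\int_ew\,(|\varphi|^2+|\varphi'|^2)\,dy. \tag{5.6}$$

Let $\alpha=\min\{1/(2\mu),\ell/(4K)\}$. Then $\alpha\ge1/C$ and $\eta\alpha\le k$. Move a point $y$ from $x$ towards the farther endpoint of $e$. As long as the integral of $w$ between $x$ and $y$ is at most $\alpha w(x)$,
$$|J(y)|\ge2kw(x)-\eta\alpha w(x)\ge kw(x).$$
By (5.4) this forces $w(y)\ge w(x)/(2K)$. So the integral reaches $\alpha w(x)$ within distance $2K\alpha\le\ell/2$.

We obtain an interval $I\subset e$ with endpoint $x$ such that $\int_Iw\,dy=\alpha w(x)$ and $w\ge w(x)/(2K)$ on $I$. For $y\in I$,
$$|\varphi(x)|^2\le2|\varphi(y)|^2+2|I|\int_I|\varphi'|^2 .$$
Multiplying by $w(y)$ and integrating over $I$ proves (5.6).

By (5.4),
$$\int_e(W-4k^2)_+dx\le8k\int_0^\infty(\omega^2-1)\,ds\le Ck .$$
Combine this with (5.6), multiply by $c(e)$ and sum over $e\neq o$. For compactly supported $\varphi\in H^1$ this gives
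$$\int_{\mathcal G\setminus o}Ww|\varphi|^2d\nu\le4k^2\int w|\varphi|^2d\nu+C_0k\int w(|\varphi|^2+|\varphi'|^2)\,d\nu. \tag{5.7}$$

Let $\rho=\sqrt w$. By (5.5) with $s=1/2$, we have $\rho''/\rho\le U$. Since $4k^2t^2=T^2$ and $C_0kt^2\le1$, (5.1) and (5.7) give
$$Q_V(\rho\varphi)\ge\int w|\varphi'|^2d\nu-t^2\int_{\mathcal G\setminus o}Ww|\varphi|^2d\nu+(T^2+2)\int w|\varphi|^2d\nu\ge\|\rho\varphi\|_2^2 .$$
The functions $\rho\varphi$ form a form core, so $A+V\ge1$. ∎

## 6. Gluing, and the proofs of Theorems A and B

**Lemma 6.1.** Consider countably many pairs $(z,p)$ with $z\notin\mathbb R$, $1\le p<2$ and $\sup_{V\in\mathcal V_M}\|R_V(z)\|_p=\infty$. There is one $V$ with $|V|\le M$ and $A+V\ge0$ such that $\|R_V(z)\|_p=\infty$ for all these pairs.

*Proof.* We first compare two potentials $V,\tilde V$ bounded by $M$. Let $R,\tilde R$ be their resolvents at $z$, and let $D=\tilde V-V$. The resolvent identity gives
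$$\|(\tilde R-R)f\|_2\le|\operatorname{Im}z|^{-1}\|DRf\|_2. \tag{6.1}$$
If $D$ is supported in a compact set $E$, then also
$$\|\tilde R\|_p\le C_{E,M,z,p}(1+\|R\|_p)^2. \tag{6.2}$$
To see this, write $\tilde R=R-RDR+RD\tilde RDR$. By (2.1) and the equation for $Rf$, we have $\|DRf\|_2\le C(1+\|R\|_p)\|f\|_p$. Moreover $\|\tilde R\|_2\le|\operatorname{Im}z|^{-1}$, and $D:L^2\to L^p$ is bounded by Hölder's inequality. This proves (6.2).

List the pairs as $(z_n,p_n)_{n\ge1}$, each occurring infinitely often. Write $|x|$ for the distance to a fixed point, and set $r_0=-2$.

Suppose $V$ has been defined on $\{|x|<r_{n-1}+2\}$. By (6.2) and the hypothesis, there is $V_n\in\mathcal V_M$ such that the extension $\hat V$ of $V$ by $V_n$ satisfies $\|R_{\hat V}(z_n)\|_{p_n}>n$. Choose $f\in L^2\cap L^{p_n}$ and a compact set $E$ with
$$\|1_ER_{\hat V}(z_n)f\|_{p_n}>n\|f\|_{p_n}.$$
By (6.1), there is $r_n>r_{n-1}+2$ such that this inequality persists for every potential bounded by $M$ that equals $\hat V$ on $\{|x|<r_n\}$. Set
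$$V=V_n\ \text{ on }\{r_{n-1}+2\le|x|<r_n\},\qquad V=M\ \text{ on }\{r_n\le|x|<r_n+2\}.$$
The resulting potential satisfies $\|R_V(z_n)\|_{p_n}>n$ for every $n$.

Finally choose Lipschitz functions $\chi_n$, supported in $\{r_{n-1}\le|x|\le r_n+2\}$, with $\sum\chi_n^2=1$. Using cosines and sines on the overlaps gives $\sum|\chi_n'|^2\le\pi^2/16$. Since $V\ge V_n$ where $\chi_n\ne0$, the IMS localisation formula gives
$$Q_V(u)=\sum_nQ_V(\chi_nu)-\int\sum_n|\chi_n'|^2|u|^2d\nu\ge(1-\pi^2/16)\|u\|_2^2\ge0 .\qquad∎$$

**Proof of Theorem A(2).** Choose $T$ with $(T^2+2+T\mu)^{1/2}\le T/(1-\varepsilon)$. For rational $\tilde p\in[1,2)$ put
$$b_{\tilde p}=(1-\varepsilon)\mu(1/\tilde p-1/2),\qquad z_{\tilde p}=T^2+2+2iTb_{\tilde p}.$$
Proposition 5.1 and Lemma 6.1 give one $V$ with $A+V\ge0$ and $\|R_V(z_{\tilde p})\|_{\tilde p}=\infty$ for all $\tilde p$. By Riesz–Thorin, $\|R_V(z_{\tilde p})\|_p=\infty$ whenever $1\le p\le\tilde p$.

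Fix $p<2$, a rational $\tilde p\in[p,2)$, and $b>\beta_p(V)$. Since $\lambda_0\ge0$, both $\sigma_p$ and $\sigma_2$ lie in $\Pi_b$. Lemma 2.2(2) forces $z_{\tilde p}\in\Pi_b$. Therefore
$$b\ge\operatorname{Im}\sqrt{z_{\tilde p}}=\frac{Tb_{\tilde p}}{\operatorname{Re}\sqrt{z_{\tilde p}}}\ge(1-\varepsilon)b_{\tilde p}.$$
Letting $\tilde p\downarrow p$ gives $\beta_p(V)\ge(1-\varepsilon)^2\mu(1/p-1/2)$. This suffices because $\varepsilon$ is arbitrary.

If $\sigma_p$ were real, then $\sigma_p\cup\sigma_2\subset[a,\infty)$ for some $a$. Lemma 2.2(2) would then give $\|R_V(z_{\tilde p})\|_p<\infty$, a contradiction. ∎

**Proof of Theorem A(3).** Fix $p<2$ and $N>0$. Put $b_0=\frac12\mu(1/p-1/2)$, and apply Proposition 5.1 with $\varepsilon=1/2$ and $T=N/(2b_0)$. Adding a constant $a\in[0,2N]$ maps $\mathcal V_M$ into $\mathcal V_{M+2N}$. So Lemma 6.1 applies to all points $T^2+2+a+2iTb$ with rational $a\in[0,2N]$ and rational $b\in(0,b_0]$.

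By Lemma 2.2(3), these points all lie in $\sigma_p(A+V)$ for one $V$. The spectrum is closed and invariant under conjugation. After subtracting $T^2+2+N$ from $V$, it contains the square $[-N,N]+i[-N,N]$. ∎

**End of the proof of Theorem B.** We proved (a)⇒(b) in Section 3. Self-adjointness gives (b)⇒(c), and Theorem A(2) gives (c)⇒(a). ∎

## 7. Two examples

Both examples have bounded degree, unit edge lengths and $c\equiv1$.

**Example 7.1 (growth about one vertex is not enough).** For each $n\ge 3$, attach a full binary tree of depth $n$, by its root, to the point $4^n$ of the half-line $[0,\infty)$. The balls about $0$ grow linearly, so Assumption 1 of [BGM] holds. But $\mu=\log 2$.

Let $1\le p<2$ and $\tau=i2^{-1/p}$. Choose $k$ with
$$3\cos k=\tau^{-1}+2\tau=i(2^{1-1/p}-2^{1/p}).$$
Since $\cos k$ is not real, neither is $k^2$.

On the $n$-th tree, let $u$ equal $\tau^j$ at the vertices of generation $j$ and solve $-u''=k^2u$ on the edges. The choice of $k$ is exactly the Kirchhoff condition in generations $1,\dots,n-1$. As $2|\tau|^p=1$, every generation of edges contributes equally to $\|u\|_p^p$.

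Cutting off inside the first and last generations of edges gives $u_n\in D(A_p)$ with $\|u_n\|_p\to\infty$ and $\|(A-k^2)u_n\|_p=O(1)$. Hence $k^2\in\sigma_p(A)\setminus\mathbb R$.

The same argument applies to $k+2\pi j$. By spectral mapping, $\sigma_p(A^m)$ contains $(k+2\pi j)^{2m}$, which is not real for large $j$. Thus [BGM, Theorem 3], as stated in the arXiv version, fails for every $m$ and every $p\neq2$, even with $V=0$. Theorem B supplies the exact hypothesis.

**Example 7.2 (the potential is needed in the converse).** Attach three half-lines to every vertex of the 3-regular tree. Then $\mu=\log2$, but $\sigma_p(A)=[0,\infty)$ for all $p$.

To prove this, let $\operatorname{Im}k>0$ and $f\in L^p$. First solve $-u''-k^2u=f$ separately on each tree edge and each half-line, with Dirichlet conditions at the tree vertices. The solution is in $L^p$, and its derivatives at the tree vertices form an $\ell^p$ sequence.

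A continuous $L^p$ solution of the homogeneous equation on these pieces is determined by its values $a\in\ell^p$ at the tree vertices. On the half-lines at $v$ it equals $a(v)\mathrm e^{ikx}$. The sum of its derivatives at $v$ is
$$\sum_{v'\sim v}\frac{k\,(a(v')-a(v)\cos k)}{\sin k}+3ik\,a(v)=\frac{3k}{\sin k}\big((P-\mathrm e^{-ik})a\big)(v),$$
where $P$ averages over the three neighbours in the tree.

Since $\|P\|_{\ell^p\to\ell^p}\le1<|\mathrm e^{-ik}|$, exactly one $a$ restores the Kirchhoff conditions. So $\sigma_p(A)\subset[0,\infty)$. Cut-off plane waves on a half-line give the reverse inclusion.

## 8. Manifolds: proof of Theorem D

Let the manifold have dimension $n$, and put $A=-\Delta$. On $L^p$, the operator $A+V$ is defined through its semigroup, and by duality for $p=\infty$. Lemma 2.2(2) holds with the same proof. Constants $C$ now depend only on $n$ and the Ricci bound. We use three known facts.

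- **(M1)** By Bishop–Gromov, $\operatorname{vol}B(x,r)\le C\mathrm e^{Cr}\operatorname{vol}B(x,1/2)$.
- **(M2)** [LY, SC] The heat kernel satisfies $p_t(x,x)\le C\max(1,t^{-n/2})/\operatorname{vol}B(x,1)$ for $t>0$. It satisfies $p_t(x,y)\ge1/(C\operatorname{vol}B(x,1))$ for $1\le t\le2$ and $d(x,y)\le3$. Positive solutions of the heat equation satisfy $v(1,x)\le Cv(2,y)$ for $d(x,y)\le2$.
- **(M3)** [CTT] For $u\in C^2$, $\ |\nabla u(x)|\le C\sup_{B(x,2)}(|u|+|\Delta u|)$.

These facts replace Lemma 4.1. Indeed, let $u\in D(A_2)$ be smooth and positive, with $|\Delta u|\le Cu$. Differentiating $\mathrm e^{t\Delta}u$ in $t$ gives $\mathrm e^{-Ct}u\le \mathrm e^{t\Delta}u\le \mathrm e^{Ct}u$. By (M2), $u(x)\le Cu(y)$ for $d(x,y)\le2$. Then (M3) gives
$$|\nabla u|\le Cu. \tag{8.1}$$

**The construction.** Replace the edges by the points $e$ of a maximal 1-separated set, and put $c(e)=\operatorname{vol}B(e,1)$. Choose smooth functions $\chi_e$ with $1_{B(e,1)}\le\chi_e\le1_{B(e,2)}$. For $1\le\lambda\le3$ let $u_e^\lambda=(A+\lambda)^{-1}\chi_e$. Then $0<u_e^\lambda\le1$, and (M2) gives $u_e^\lambda\ge1/C$ on $B(e,2)$. So (8.1) applies to $u_e^\lambda$.

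Fix a point $o$ of the separated set and put $G_\lambda(e)=\int\chi_eu_o^\lambda=\int\chi_ou_e^\lambda$. Then
$$G_3(e)\ge C^{-1}c(e)\mathrm e^{-Cd(o,e)},\qquad G_1(e)\le Cc(e).$$
Take $0<\eta\le1$ and $\lambda=3-\eta$. Log-convexity gives $G_3(e)/G_\lambda(e)\ge C^{-1}\mathrm e^{-C\eta d(o,e)}$.

Define $F$, $a_e$ and $h$ as in Section 5. Put $q=\Delta h/h$ and $g=(A+q+\eta)^{-1}\chi_o$. As in Step 1, we have $\lambda-C\le q\le\lambda$, $A+q\ge0$ and $g\ge u_o^3$, and
$$\eta\int gh=c(F),\qquad gh\ge C^{-1}\mathrm e^{-C\eta r}\ \text{ on }B(e,1)\text{ for }e\in F .$$
Estimate (8.1) applies to $g$ and $h$. So the potential
$$V=q+\tfrac\eta2-\tfrac54|\nabla\log(g/h)|^2$$
is bounded by a constant $M$ independent of $o$, $r$ and $\eta$.

With $s=\frac12-i$, the computation (5.5) shows that $\psi=g^sh^{1-s}$ satisfies $(A+V-i\eta)\psi=s\chi_o\psi/g$. Both $\psi$ and $\Delta\psi$ are in $L^2$, so $\psi\in D(A_2)$ by completeness. The balls $B(e,1/2)$ are disjoint, so (M1) and Hölder's inequality give, as in Step 2,
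$$\|R_V(i\eta)\|_p\ge C^{-1}\eta^{1/2}\big(c(F)/c(o)\big)^{1/p-1/2}\mathrm e^{-C\eta r}.$$
This is unbounded in $(o,r)$ once $C\eta<\mu(1/p-1/2)$.

**Gluing.** The induction in Lemma 6.1, applied to the class $\{|V|\le M\}$ and without the positivity conclusion, uses only (6.1) and (6.2). The first is unchanged. For the second it suffices to bound $1_E\tilde R1_E$ on $L^p$, uniformly over $|\tilde V|\le M$, for each compact $E$.

Let $z_0=-M-1$, $R_0=R_{\tilde V}(z_0)$, and take an integer $N>n/4$. Then
$$\tilde R=\sum_{j=1}^N(z-z_0)^{j-1}R_0^j+(z-z_0)^N\tilde RR_0^N .$$
We have $|R_0f|\le(A+1)^{-1}|f|$, so $R_0$ is a contraction on $L^p$. By (M2), $(A+1)^{-N}1_E$ is bounded from $L^1$ to $L^2$. Together with $\|\tilde R\|_2\le|\operatorname{Im}z|^{-1}$ and Hölder's inequality on $E$, this gives the required bound.

We obtain one bounded real $V$ and, for each rational $\tilde p\in[1,2)$, a number $\eta_{\tilde p}>0$ with $\|R_V(i\eta_{\tilde p})\|_{\tilde p}=\infty$. Riesz–Thorin, Lemma 2.2(2) and duality show that $\sigma_p(-\Delta+V)\not\subset\mathbb R$ for every $p\ne2$. ∎

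## References

- [BGM] S. Becker, F. Gregorio, D. Mugnolo, *Schrödinger and polyharmonic operators on infinite graphs: Parabolic well-posedness and p-independence of spectra*, arXiv:2003.12031.
- [BHK] F. Bauer, B. Hua, M. Keller, *On the $l^p$ spectrum of Laplacians on graphs*, Adv. Math. 248 (2013), 717–735.
- [BK] P. Bartmann, M. Keller, *The heat equation and independence of the spectrum of the Hodge Laplacian on $\ell^p$*, arXiv:2602.18597.
- [CL] N. Charalambous, Z. Lu, *$L^p$-spectral theory for the Laplacian on forms*, arXiv:2401.02136.
- [CTT] L.-J. Cheng, A. Thalmaier, J. Thompson, *Quantitative $C^1$-estimates by Bismut formulae*, arXiv:1707.07121.
- [DFP] B. Devyver, M. Fraas, Y. Pinchover, *Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon*, J. Funct. Anal. 266 (2014).
- [DST] E. B. Davies, B. Simon, M. Taylor, *$L^p$ spectral theory of Kleinian groups*, J. Funct. Anal. 78 (1988).
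- [HV] R. Hempel, J. Voigt, *The spectrum of a Schrödinger operator in $L_p(\mathbb R^\nu)$ is p-independent*, Comm. Math. Phys. 104 (1986).
- [KV] P. C. Kunstmann, H. Vogt, *Weighted norm estimates and $L_p$-spectral independence of linear operators*, Colloq. Math. 109 (2007).
- [LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).
- [SC] L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992).
- [St] K.-T. Sturm, *On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds*, J. Funct. Anal. 118 (1993).
- [Ta] M. E. Taylor, *$L^p$-estimates on functions of the Laplace operator*, Duke Math. J. 58 (1989).
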